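\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\CE}{{\mathcal E}}
\newcommand{\CF}{{\mathcal F}}
\newcommand{\CN}{{\mathcal N}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CS}{{\mathcal S}}
\newcommand{\cg}{{\mathfrak g}}
\newcommand{\cn}{{\mathfrak n}}
\newcommand{\tens}{\otimes}
\newcommand{\id}{{\rm id}}
\newcommand{\extd}{{\rm d}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\ii}{{\rm i}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
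\allowdisplaybreaks

\begin{document}

\title{Quantum geodesics and extra dimensions on Poisson manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that extra cotangent dimensions cannot always absorb the anomaly in quantising differential forms. If a star product on a Poisson manifold has an associative calculus of finite rank, with a commutative classical limit containing the usual 1-forms, then the manifold is integrable by a symplectic groupoid. Near a compact regular leaf without holonomy, we find the exact condition for existence in terms of the periods of the symplectic form. For simply connected leaves it is equivalent to integrability. We also characterise all Poisson manifolds having such a calculus with a triangular bimodule connection. In each of the positive cases, which include every symplectic manifold with any hermitian star product, Schr\"odinger's equation for any Hamiltonian is a quantum geodesic flow to all orders in $\hbar$, for a quantum Levi-Civita connection of a nondegenerate symmetric metric. Examples with no calculus of finite rank include a cubic Poisson bracket on $\R^3$ and two spins whose lengths have a fixed irrational ratio.
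\end{abstract}
\maketitle

\section{Introduction}

Quantum Riemannian geometry \cite{BegMa} starts from a differential calculus on an algebra $A$, on top of which come metrics, connections and geodesics \cite{Beg}. When $A$ quantises a Poisson manifold $M$, the first step is already obstructed. A deformation of the 1-forms induces a contravariant connection on $T^*M$, and associativity forces it to be flat \cite{Haw,BegMa:sem}. There are two established responses to this `anomaly'. One can give up associativity \cite{BegMa:poi}, or one can add cotangent directions with no classical counterpart, as happens for $SU_q(2)$ \cite{Wor}, for $\kappa$-Minkowski space \cite{Sit} and for the angular momentum algebra. Majid \cite{Ma:spo} proposed the second as a general mechanism and as an origin of time. Its scope is a basic question for the subject: which quantum spaces have a calculus once finitely many extra dimensions are allowed?

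The question is also the bottleneck in the programme of Beggs and Majid \cite{BegMa:qm} to treat quantum dynamics as geodesic motion. For the Heisenberg algebra and a Hamiltonian of kinetic plus potential form, they found a calculus with one extra direction $\theta'$ in which Schr\"odinger's equation is a quantum geodesic flow. Their connection has torsion, and the tensor that it preserves is antisymmetric and degenerate. They left open the extension to other symplectic manifolds and a better understanding of $\theta'$. In their sequel \cite{BegMa:cov} on curved configuration spaces, associativity fails at order $\hbar^2$ and the connection is not constructed.

In the present paper we obtain both an obstruction and a general construction, and show that they meet for extended phase spaces with compact leaves. We call a calculus {\em finite} if it deforms a vector bundle of any finite rank containing $T^*M$. Section~\ref{secpre} gives the definitions. Our main results fit into the chain
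\begin{equation}\label{chain}
\begin{gathered}
\text{homogeneous lift}\ \Longleftrightarrow\ \text{finite calculus with triangular connection}\\
\Longrightarrow\ \text{finite calculus}\ \Longrightarrow\ \text{$T^*M$ has a faithful representation}\\
\Longrightarrow\ \text{$M$ is integrable}.
\end{gathered}
\end{equation}
A homogeneous lift is a presentation $M=Y/G$ as a Poisson quotient, where $TY$ is spanned by a finite dimensional $G$-invariant space of Poisson vector fields.

Section~\ref{secobs} proves the last two implications (Theorem~\ref{obs}). Since nonintegrable Poisson manifolds exist \cite{Wei,CraFer}, there are quantum spaces whose anomaly no finite number of extra dimensions can absorb. This holds for every star product and assumes no symmetry. That a deformed bimodule has a flat contravariant connection is known \cite{RVW,BurWal,Haw}. Our observation is that $\extd$ turns it into a {\em faithful} representation on a bundle of one higher rank.

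Section~\ref{secgeo} contains the construction (Theorem~\ref{geo}). From a homogeneous lift and any Hamiltonian we obtain, to all orders in $\hbar$, an associative exterior algebra containing the de Rham complex in its classical limit, a nondegenerate quantum symmetric metric and a quantum Levi-Civita connection. Schr\"odinger's equation is then a quantum geodesic flow. Its velocity field $X$ obeys
\[ X=(\theta',\ ),\qquad \extd\theta'=0,\qquad (\theta',\theta')=1,\]
so $\theta'$ is the element of arc length. This covers all symplectic manifolds and their free proper quotients by linear groups. In the symplectic case the star product is arbitrary, and one can also prescribe the classical metric. We use derivations and a central basis as in \cite{DV,DimMad}, the new ingredient being an exterior algebra for which the derivations need not close under commutators. Section~\ref{sectri} proves a converse on arbitrary Poisson manifolds, giving the equivalence in (\ref{chain}) (Theorem~\ref{tri}).

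Section~\ref{secext} treats extended phase spaces $M=S\times B$, where the closed manifold $S$ has a symplectic form $\omega_b$ depending on central variables $b\in B$. These are the neighbourhoods of compact regular leaves without holonomy. Theorem~\ref{per} shows that, locally in $B$, the first four conditions in (\ref{chain}) are all equivalent to
\begin{equation}\label{periods}
[\omega_b]=\mu_1q_1+\cdots+\mu_rq_r+n(\tau)
\end{equation}
in suitable coordinates $b=(\mu,\tau)$. Here the $q_i$ are integral classes, while $n$ varies only along a subspace $\CN(S)\subset H^2(S,\R)$ governed by the linear representations of $\pi_1(S)$. For simply connected $S$ we have $\CN(S)=0$. The existence of a calculus then forces the linear variation law of Duistermaat and Heckman \cite{DuiHec}, whose link with integrability is familiar in Poisson geometry \cite{CraFer,CFM}. Section~\ref{seccon} discusses what remains open, and two technical proofs are in the appendices.

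\section{Preliminaries: finite calculi and quantum geodesics}\label{secpre}

Throughout, $M$ is a connected Poisson manifold and $X_f=\{f,\ \}$. A star product is an associative product on $A=C^\infty(M,\C)[[\hbar]]$, given by bidifferential operators and with unit $1$, which is the usual product modulo $\hbar$ and has $[f,g]=\ii\hbar\{f,g\}+O(\hbar^2)$. These always exist \cite{Kon}. A star product is hermitian if complex conjugation, with $\hbar^*=\hbar$, makes $A$ a $*$-algebra. All linear constructions are over $\C[[\hbar]]$.

\subsection{Calculi with finitely many extra dimensions}

A {\em quantum bundle} is an $A$-bimodule $\CE$, finitely generated projective on each side, such that $\CE/\hbar\CE=\Gamma(E)$ for a complex vector bundle $E$, with its usual equal left and right actions. We use two standard facts, cf.\ \cite{BurWal}. A map between $\hbar$-adically complete, torsion free modules is an isomorphism if it is one modulo $\hbar$. By lifting idempotents, it follows that any complete torsion free bimodule with reduction $\Gamma(E)$ as above is a quantum bundle.

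\begin{definition}\label{deffin}
A {\em finite calculus} on $A$ is a quantum bundle $\Omega^1$ with a derivation $\extd:A\to\Omega^1$ whose classical limit $\extd_0:C^\infty(M)\to\Gamma(E)$ induces a fibrewise injective bundle map $\iota:T^*M\tens\C\to E$. It has $\rank E-\dim M$ {\em extra dimensions}.
\end{definition}

The calculus of \cite{BegMa:qm} is of this kind, with one extra dimension. We allow generalised calculi, meaning that $A\extd A$ need not be all of $\Omega^1$. Indeed, over $\C[[\hbar]]$ it cannot be when there are extra dimensions. We return to surjectivity after inverting $\hbar$ in Corollary~\ref{sympl}. In the hermitian case, a $*$-calculus has an antilinear involution with $(a\xi b)^*=b^*\xi^*a^*$ and $(\extd a)^*=\extd(a^*)$. We then put $(\xi\tens\eta)^\dagger=\eta^*\tens\xi^*$.

\subsection{Connections, metrics and geodesic flows}

A right bimodule connection consists of $\nabla:\Omega^1\to\Omega^1\tens_A\Omega^1$ and a bimodule endomorphism $\sigma$ of $\Omega^1\tens_A\Omega^1$ such that
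\[ \nabla(\xi a)=(\nabla\xi)a+\xi\tens\extd a,\qquad \nabla(a\xi)=a\nabla\xi+\sigma(\extd a\tens\xi).\]
It extends to the tensor square as $\nabla_\tens=(\id\tens\sigma)(\nabla\tens\id)+\id\tens\nabla$. On a finite $*$-calculus, we call it {\em triangular} if $\sigma$ is the flip modulo $\hbar$ and
\begin{equation}\label{triang}
\sigma^2=\id,\quad \sigma_{12}\sigma_{23}\sigma_{12}=\sigma_{23}\sigma_{12}\sigma_{23},\quad \sigma\dagger=\dagger\sigma,\quad \nabla_\tens\sigma=\sigma_{12}\nabla_\tens .
\end{equation}
The last condition says that $\sigma$ is covariantly constant.

By a {\em finite quantum Riemannian geometry} we mean the following data, as in \cite{BegMa}.
\begin{enumerate}
\item A $*$-differential graded algebra $\Omega$, generated by $\Omega^0=A$ and a finite calculus $\Omega^1$. We require that it is a finite sum of quantum bundles $\Omega^k$, that $\Omega/\hbar\Omega$ is graded commutative, and that $\iota$ extends to a fibrewise injection of the de Rham complex of $M$ into $\Omega/\hbar\Omega$.
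\item A central element $\cg\in\Omega^1\tens_A\Omega^1$ with $\wedge(\cg)=0$ and $\cg^\dagger=\cg$, inverse to a bimodule map $(\ ,\ ):\Omega^1\tens_A\Omega^1\to A$.
\item A quantum Levi-Civita connection (QLC). This is a bimodule connection with zero torsion $\wedge\nabla+\extd$, with $\nabla_\tens\cg=0$, and which is $*$-preserving in the sense $\nabla *=\sigma\dagger\nabla$.
\end{enumerate}

Now let $h=h^*\in A$ and put $\del_0=\frac{\ii}{\hbar}[h,\ ]$. We say that Schr\"odinger's equation for $h$ is a {\em quantum geodesic flow} for $\nabla$ if there is a bimodule map $X:\Omega^1\to A$ with
\begin{equation}\label{geoeq}
X(\extd a)=\del_0a,\qquad X(\id\tens X)(\sigma-\id)=0,\qquad X(\id\tens X)\nabla\xi=\del_0X(\xi)
\end{equation}
for all $a\in A$ and $\xi\in\Omega^1$. These are the conditions of \cite[Lemma~3.2 and Proposition~3.3]{BegMa:qm}, written in the algebra so that no choice of representation is needed.

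\subsection{Representations and integrability}

The bundle $T^*M$ is a Lie algebroid with $[\extd f,\extd g]=\extd\{f,g\}$ and anchor $\extd f\mapsto X_f$. A representation on a vector bundle $J$ of finite rank is a family of operators $D_f$ on $\Gamma(J)$, linear in $f$, with
\begin{equation}\label{rep}
D_{fg}=fD_g+gD_f,\qquad D_f(gs)=\{f,g\}s+gD_fs,\qquad [D_f,D_g]=D_{\{f,g\}}.
\end{equation}
Equivalently, $\extd f\mapsto D_f$ is a morphism from $T^*M$ to the Lie algebroid $\mathfrak{gl}(J)$ of the groupoid of linear isomorphisms between fibres of $J$. The representation is {\em faithful} if this morphism is injective on every fibre.

We need the following published results. A subalgebroid of the Lie algebroid of a Lie groupoid is again the Lie algebroid of a Lie groupoid \cite[Proposition~3.4]{MoeMrc}. Next, $T^*M$ is the Lie algebroid of a Lie groupoid if and only if $M$ is the base of a symplectic groupoid inducing its bracket \cite{MacXu}, and $M$ is then called integrable. This happens if and only if the monodromy groups of $M$ are locally uniformly discrete \cite{CraFer}. For $M=S\times B$ with symplectic leaves $(S,\omega_b)$, these groups are
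\begin{equation}\label{mono}
\Big\{\,\extd_b\!\int_\gamma\omega_b\ \Big|\ \gamma\in\pi_2(S)\Big\}\subset T_b^*B,
\end{equation}
and the condition is that their nonzero elements stay away from zero, locally uniformly in $b$.

\section{The integrability obstruction}\label{secobs}

We start with the necessary condition. It uses associativity only to order $\hbar^2$.

\begin{theorem}\label{obs}
If some star product on $M$ has a finite calculus of rank $N$, then $T^*M$ has a faithful representation of rank $N+1$. In particular, $M$ is integrable.
\end{theorem}
\proof
For $s\in\Gamma(E)$ with lift $\hat s\in\Omega^1$, the commutator $[f,\hat s]$ is divisible by $\hbar$. Define $D_fs$ by
\[ [f,\hat s]=\ii\hbar D_fs+O(\hbar^2).\]
This is unchanged if $f$ or $\hat s$ is altered by $O(\hbar)$. The two Leibniz rules and the Jacobi identity for commutators give, at leading order, the three identities (\ref{rep}). Likewise, $\extd[f,g]=[\extd f,g]+[f,\extd g]$ gives
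\begin{equation}\label{cocycle}
\extd_0\{f,g\}=D_f\extd_0g-D_g\extd_0f.
\end{equation}
On $J=E\oplus\C$, set
\begin{equation}\label{Jrep}
D_f(s,u)=(D_fs+u\,\extd_0f,\ \{f,u\}).
\end{equation}
The first identity in (\ref{rep}) holds on $J$ since $\extd_0$ is a derivation, and the second is immediate. For the third, the $E$-component of $D_fD_g(s,u)$ is
\[ D_fD_gs+\{f,u\}\extd_0g+\{g,u\}\extd_0f+uD_f\extd_0g.\]
On antisymmetrising in $f,g$, the middle terms cancel and (\ref{cocycle}) leaves $D_{\{f,g\}}s+u\,\extd_0\{f,g\}$. So $J$ is a representation. A covector $\alpha$ sends the section $(0,1)$ to $(\iota\alpha,0)$, hence $J$ is faithful. Thus $T^*M$ is a subalgebroid of $\mathfrak{gl}(J)$ and is integrable.
\endproof

The same formulae count the extra dimensions exactly in the simplest case.

\begin{corollary}\label{imm}
For any hermitian star product on a simply connected symplectic manifold $M$, the least rank of a finite $*$-calculus is the least $N$ such that $M$ immerses in $\R^N$.
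\end{corollary}
\proof
Here $D$ is an ordinary flat connection and commutes with $*$, so $E$ has a real parallel basis $\theta^1,\dots,\theta^N$. Write $\extd_0f=\sum\theta^a\xi_a(f)$. By (\ref{cocycle}) the real vector fields $\xi_a$ are symplectic, so $\xi_a=X_{y_a}$ for some functions $y_a$. Injectivity of $\iota$ says that $y=(y_a)$ is an immersion. Conversely, an immersion gives the calculus with real central basis $\theta^a$ and $\extd f=\sum\theta^a[y_a,f]/\ii\hbar$.
\endproof

\section{Quantum Levi-Civita geodesics for any Hamiltonian}\label{secgeo}

\subsection{Homogeneous lifts}

The classical input for our construction is the following.

\begin{definition}
A {\em homogeneous lift} of $M$ is a principal bundle $Y\to M$ for a Lie group $G$, with a $G$-invariant Poisson structure inducing that of $M$, and a finite dimensional $G$-invariant space $V_1$ of real Poisson vector fields spanning every tangent space of $Y$.
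\end{definition}

The group need not be compact or connected, and $V_1$ need not be a Lie algebra. Flows of Poisson vector fields preserve the rank of the bracket, so $Y$ is a regular Poisson manifold, although $M$ need not be.

\begin{lemma}\label{finfun}
Suppose that $G$ has a finite dimensional real representation $U$ with discrete kernel. Then any principal $G$-bundle $Y\to M$ carries a finite dimensional $G$-invariant space of real functions whose differentials span $T^*Y$. In particular, if $Y$ has an invariant symplectic form then it is a homogeneous lift of $Y/G$.
\end{lemma}
\proof
Sections of $Y\times_GU$ are equivariant maps $s:Y\to U$. Choose finitely many whose 1-jets span the first jet bundle, for example a finite generating set together with its products with the coordinates of an embedding of $M$. Their components span a finite dimensional invariant space of functions. A tangent vector $w$ killed by their differentials has $\extd s(w)=0$ for every section $s$. Replacing $s$ by $fs$ with $f\in C^\infty(M)$ shows that $w$ is vertical. It then comes from an element of the Lie algebra of $G$ which kills $U$, so $w=0$. For the last statement, take Hamiltonian vector fields.
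\endproof

Examples are symplectic manifolds, the dual $T^*G/G$ of any real Lie algebra (by Ado's theorem), and the phase space $T^*Q/G$ of a particle with charge in a principal bundle $Q$ with compact structure group. The next lemma is an application of Fedosov's method, proved in Appendix~\ref{appfed}.

\begin{lemma}\label{fed}
A homogeneous lift has a $G$-invariant hermitian star product $\CO=C^\infty(Y)[[\hbar]]$, together with a $G$-equivariant linear map $v\mapsto\del_v$ from $V_1$ to derivations of $\CO$ commuting with $*$, such that $\del_v=v+O(\hbar)$.
\end{lemma}

Then $A=\CO^G$ is a hermitian star product on $M$. For a finite dimensional $G$-module $U$, the $A$-bimodule
\[ F(U)=(U\tens\CO)^G=\Gamma(Y\times_GU_\C)[[\hbar]]\]
is a quantum bundle, and $F$ preserves surjections. The product of $\CO$ gives
\begin{equation}\label{monoidal}
F(U)\tens_AF(U')\cong F(U\tens U'),
\end{equation}
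since it does so modulo $\hbar$. It therefore suffices to build a $G$-equivariant geometry on $\CO$ and take invariants.

\subsection{The exterior algebra and the connection}

Fix $h=h^*\in A$. Let $V=\R e_0\oplus V_1$, where $e_0$ is $G$-invariant and acts on $\CO$ by $\del_0=\frac{\ii}{\hbar}[h,\ ]$. Extend $e_0$ by a basis of $V_1$ to a basis $e_a$, with dual basis $\theta^a$ and derivations $\del_a$. The operator $\Theta=\sum\theta^a\del_a$ on $\Lambda V^*\tens\CO$ has
\[ \Theta^2=\sum_{a<b}\theta^a\theta^b[\del_a,\del_b].\]
Closing the $\del_a$ into a Lie algebra would in general need infinitely many new 1-forms. We show that one round of commutators is enough.

Adjoin an odd graded central element $\eps$ of degree $-1$ with $\eps^2=0$. We also allow a further finite dimensional real $G$-module $V'$, to be used for the metric, and define the graded commutative algebra
\[ \Lambda=\big(\Lambda V^*\oplus\eps\,\Lambda^{\ge2}V^*\big)\tens\Lambda V'^*.\]
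It is finite dimensional with $\Lambda^0=\R$. It is generated by $\Lambda^1$, which is spanned by the $\theta^a$, the $\theta^{ab}=-\eps\theta^a\theta^b$ and $V'^*$. We identify $\Lambda^1$ with the dual of the two-step nilpotent Lie algebra
\[ \cn=V\oplus\Lambda^2V\oplus V',\qquad [e_a,e_b]=e_a\wedge e_b,\qquad \Lambda^2V\oplus V'\ \text{central},\]
so that $\theta^{ab}$ is dual to $e_a\wedge e_b$ for $a<b$.

\begin{lemma}\label{ext}
Let $\delta=\del/\del\eps$. Then $\extd=\delta+\Theta-\eps\Theta^2$ makes $\Lambda\tens\CO$ a $G$-equivariant $*$-differential graded algebra, with $(\alpha f)^*=\alpha f^*$. For $f\in\CO$ and $\alpha\in\Lambda^1$,
\begin{equation}\label{dformula}
\extd f=\sum_a\theta^a\del_af+\sum_{a<b}\theta^{ab}[\del_a,\del_b]f,\qquad
\extd\alpha=-\frac12\sum_{I,J}\alpha([e_I,e_J])e^Ie^J,
\end{equation}
where $e_I$ is a basis of $\cn$ with dual basis $e^I$.
\end{lemma}
\proof
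The operators $\delta,\Theta$ are odd derivations. Hence $\Theta^2$ is an even derivation and $\eps\Theta^2$ is an odd one. All three terms of $\extd$ have degree 1, preserve $\Lambda\tens\CO$, are equivariant and commute with $*$. Since $\Theta$ anticommutes with $\delta$ and $\eps$, while $\delta^2=\eps^2=0$ and $\delta\eps+\eps\delta=1$,
\[ \extd^2=\Theta^2-(\delta\eps+\eps\delta)\Theta^2-(\Theta\eps+\eps\Theta)\Theta^2=0.\]
The formulae (\ref{dformula}) follow from the definition and $\delta\theta^{ab}=-\theta^a\theta^b$.
\endproof

\begin{theorem}\label{geo}
Let $M$ have a homogeneous lift, and let $A=\CO^G$ for any $\CO$ and $\del_v$ with the properties in Lemma~\ref{fed}. For every $h=h^*\in A$ there is a finite quantum Riemannian geometry on $A$, with triangular QLC, for which Schr\"odinger's equation is a quantum geodesic flow. The velocity field is $X=(\theta',\ )$ for a real central 1-form $\theta'$ with $\extd\theta'=0$ and $(\theta',\theta')=1$. If $G$ is compact, the metric can be taken positive definite.
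\end{theorem}
\proof
Put $\Omega=F(\Lambda)$. By (\ref{monoidal}) it is generated by $A$ and $\Omega^1$, and its classical limit is graded commutative. The quotient $\Lambda\to\Lambda V^*$ sends the classical limit of $f_0\extd f_1\cdots\extd f_k$ to the usual $k$-form evaluated on the projections of the vector fields in $V$. These span $TM$, so the de Rham complex injects fibrewise.

Choose a nondegenerate $G$-invariant symmetric form $\langle\ ,\ \rangle$ on $\cn$ with $\langle e_0,\ \rangle=\theta^0$. In general we can take $V'=(V_1\oplus\Lambda^2V)^*$ and use the duality pairing on the complement of $e_0$. For compact $G$, we can take $V'=0$ and a positive form. Let $\cg\in F(\cn^*\tens\cn^*)=\Omega^1\tens_A\Omega^1$ be this form, with constant coefficients. It is central, $\wedge(\cg)=0$ and $\cg^\dagger=\cg$. The inverse form on $\cn^*$ gives $(\ ,\ )$.

Define $\Gamma_u:\cn\to\cn$ for $u\in\cn$ by the Koszul formula
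\[ 2\langle\Gamma_uv,w\rangle=\langle[u,v],w\rangle-\langle[v,w],u\rangle+\langle[w,u],v\rangle.\]
Then $\Gamma$ is equivariant, each $\Gamma_u$ is skew, and $\Gamma_uv-\Gamma_vu=[u,v]$. Let $\Gamma_J=\Gamma_{e_J}$ act on $\cn^*$ by $\Gamma_J\alpha=-\alpha\circ\Gamma_J$, and on tensors as a derivation. For $\alpha,\beta\in\cn^*$ and $f\in\CO$, set
\[ \nabla(\alpha f)=\sum_J\Gamma_J\alpha\tens e^Jf+\alpha\tens\extd f,\qquad \sigma(\alpha\tens\beta f)=\beta\tens\alpha f.\]
As $\cn^*$ is central, this is a bimodule connection on $\cn^*\tens\CO$. It is equivariant, so it restricts to $\Omega^1$. For a constant tensor $T\in\cn^*\tens\cn^*$,
\[ \nabla_\tens(Tf)=\sum_J\Gamma_JT\tens e^Jf+T\tens\extd f.\]
Hence $\nabla_\tens\cg=0$ and $\nabla_\tens\sigma=\sigma_{12}\nabla_\tens$. The other conditions in (\ref{triang}) are clear. Since $\sigma\dagger$ just conjugates the coefficient in $\CO$, the connection is $*$-preserving. For the torsion,
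\[ \wedge\nabla\alpha=-\sum_{I,J}\alpha(\Gamma_Je_I)e^Ie^J=\frac12\sum_{I,J}\alpha([e_I,e_J])e^Ie^J=-\extd\alpha\]
by (\ref{dformula}). As $\wedge\nabla+\extd$ is a right module map, it vanishes.

Finally, let $\theta'=\theta^0$ and $X(\alpha f)=\alpha(e_0)f$. This is the equivariant bimodule map $(\theta',\ )$, and $\extd\theta'=0$, $X(\theta')=1$. The first equation in (\ref{geoeq}) follows from (\ref{dformula}), and the second holds because $e_0\tens e_0$ is symmetric. Moreover, $\langle\Gamma_{e_0}e_0,w\rangle=\theta^0([w,e_0])=0$ for all $w$, so that
\[ X(\id\tens X)\nabla(\alpha f)=-\alpha(\Gamma_{e_0}e_0)f+\alpha(e_0)\del_0f=\del_0X(\alpha f).\]
This is the third equation.
\endproof

To compare with \cite{BegMa:qm}, take $Y=M=\R^{2n}$, $V'=0$ and $V_1$ the translations. The first order calculus there is our quotient $\theta^{ab}=0$, with the $\theta^a$ being its central forms $\theta',\eta^i,\omega_i$. The need for more 1-forms shows up in degree 2. For $n=1$ and potential $x^4$, the relations of \cite[Section~4]{BegMa:qm} include $2\,\omega\wedge\omega=24\ii\hbar\,x\,\eta\wedge\theta'$. Taking the commutator with $p$ then forces $\eta\wedge\theta'=0$. The $\theta^{ab}$ prevent this collapse.

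Time dependent Hamiltonians are handled by the same proof on $Y\times\R$, with $t$ central and $\del_0=\frac{\del}{\del t}+\frac{\ii}{\hbar}[h,\ ]$. In that case (\ref{dformula}) gives $\theta'=\extd t$.

\subsection{The case of a symplectic manifold}

Here more is true. The following applies in particular to the cotangent bundle of any curved spacetime with the Klein-Gordon Hamiltonian.

\begin{corollary}\label{sympl}
Let $M$ be symplectic, with any hermitian star product and any $h=h^*$.
\begin{enumerate}
\item The conclusion of Theorem~\ref{geo} holds with a positive definite metric.
\item Suppose that $M$ is closed and that the classical limit of $h$ has nonconstant Taylor series at every point. Then in (1) we can arrange that $\hbar^k\Omega^1\subset A\extd A$ for some $k$, so that the calculus is surjective once $\hbar$ is inverted.
\item For any pseudo-Riemannian metric $g$ on $M$, the conclusion of Theorem~\ref{geo} also holds with an indefinite quantum metric and a QLC whose classical limits induce $g$ and its Levi-Civita connection.
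\end{enumerate}
\end{corollary}
\proof
For (1), take $G$ trivial and $\del_a=[y_a,\ ]/\ii\hbar$, $a\ge1$, for an embedding $y$ of $M$ in Euclidean space. Here and below we let $V_1$ be the abstract space with basis $e_a$, $a\geq 1$, as the construction never used linear independence of the vector fields. Part (2) is proved in Appendix~\ref{appsur}.

For (3), every symmetric covariant 2-tensor is a finite sum $\sum\pm(\extd y_a)^2$. Indeed, an embedding and polarisation reduce us to terms $f(\extd z)^2=\extd(fz)\,\extd z-\extd f\,\extd(z^2/2)$, and we polarise again. Transporting this by the symplectic form, we can write
\[ g^{-1}=\xi_0\tens\xi_0+\sum_{a\ge1}c_aX_{y_a}\tens X_{y_a},\qquad c_a=\pm1,\]
where $\xi_0$ is the classical limit of $\del_0$. Adding cancelling pairs, we may assume that $y$ is an embedding. Take $V'=(\Lambda^2V)^*$. Let $\langle\ ,\ \rangle$ be the orthogonal sum of ${\rm diag}(1,c_a)$ on $V$ and the pairing on $\Lambda^2V\oplus V'$.

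Let $\rho:M\times\cn\to TM$ be the transpose of $\iota$. It kills $V'$, so $(\extd f,\extd f')=g^{-1}(\extd f,\extd f')$ modulo $\hbar$. Thus the adjoint $\rho^*$ is an isometric splitting of $\rho$, with values in $V'^\perp=V\oplus V'$. The classical limit of the QLC acts on $\cn$-valued functions by $\nabla_uw=\rho(u)(w)+\Gamma_uw$, and it induces the connection
\[ \nabla^M_\xi\eta=\rho(\nabla_{\rho^*\xi}\,\rho^*\eta)\]
on $TM$. This preserves $g$ because each $\Gamma_u$ is skew. It is torsion free because $\rho[e,e']=[\rho e,\rho e']$ for all $e,e'\in V\oplus V'$, by (\ref{dformula}).
\endproof

\section{Characterisation of the triangular case}\label{sectri}

We now show that a homogeneous lift can be recovered from the quantum geometry, as a frame bundle.

\begin{theorem}\label{tri}
For any Poisson manifold $M$, the following are equivalent.
\begin{enumerate}
\item Some hermitian star product has a finite $*$-calculus with a triangular bimodule connection.
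\item $M$ has a homogeneous lift.
\item Some hermitian star product has, for every $h=h^*$, a finite quantum Riemannian geometry with triangular QLC for which Schr\"odinger's equation is a quantum geodesic flow.
\end{enumerate}
\end{theorem}
\proof
Lemma~\ref{fed} and Theorem~\ref{geo} give (2)$\Rightarrow$(3), and (3)$\Rightarrow$(1) is trivial. Assume (1). Let $N=\rank E$ and let $E_\R$ be the real form of $E$ defined by $*$. Put $\CF=\Omega^1\tens\C^N$. For $\zeta\in(\Omega^1)^{\tens k}$, write $\zeta_{a_1\cdots a_k}\in\CF^{\tens k}$ for $\zeta$ with its factors labelled by standard basis vectors of $\C^N$. Let $\CS$ be the quotient of the tensor algebra $T_A\CF$ by the relations
\begin{equation}\label{symrel}
\zeta_{ab}=(\sigma\zeta)_{ba},\qquad \zeta\in\Omega^1\tens_A\Omega^1.
\end{equation}
By (\ref{triang}), $\sigma\tens{\rm flip}$ generates an action of the symmetric group on $\CF^{\tens k}$ by bimodule maps. The degree $k$ part of $\CS$ is the module of coinvariants, which is isomorphic to the image of the symmetriser. It is therefore torsion free, with reduction $\Gamma({\rm Sym}^k(E\tens\C^N))$.

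Thus $\CS$ deforms the algebra of fibrewise polynomial functions on the vector bundle $\bar Y=(E_\R^*)^{\oplus N}$. The leading term of its commutator is a biderivation obeying the Jacobi identity, so it is a Poisson bivector on $\bar Y$, and it induces the bracket of $M$. It is real, since $\sigma\dagger=\dagger\sigma$ allows $*$ to descend to $\CS$. It is invariant under $G=GL_N(\R)$, which acts on $\CS$ by automorphisms through the labels.

Next we construct Poisson vector fields. For $1\le c\le N$, define
\[ \del_cf=(\extd f)_c,\qquad \del_c(\xi_b)=(\nabla\xi)_{bc},\qquad f\in A,\ \xi\in\Omega^1.\]
The right Leibniz rule for $\nabla$ gives $\del_c(\xi_bf)=(\del_c\xi_b)f+\xi_b\del_cf$. The left one and (\ref{symrel}) give
\[ \del_c(f\xi_b)=f\del_c\xi_b+(\sigma(\extd f\tens\xi))_{bc}=f\del_c\xi_b+(\del_cf)\xi_b.\]
So $\del_c$ extends to a derivation $T_A\CF\to\CS$. In degree 2,
\[ \del_c(\xi_a\eta_b)=(\nabla\xi\tens\eta)_{acb}+(\xi\tens\nabla\eta)_{abc}=(\nabla_\tens(\xi\tens\eta))_{abc}.\]
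The last condition in (\ref{triang}) now gives
\[ \del_c\big((\sigma\zeta)_{ba}\big)=(\sigma_{12}\nabla_\tens\zeta)_{bac}=(\nabla_\tens\zeta)_{abc}=\del_c(\zeta_{ab}).\]
Hence $\del_c$ descends to a derivation of $\CS$. Its classical limit $w_c$ is a complex Poisson vector field on $\bar Y$, and the span of the $w_c$ is $G$-invariant.

Let $Y\subset\bar Y$ be the open set of frames $u=(u_1,\dots,u_N)$ of $E_\R^*$, which is a principal $G$-bundle. For $f\in C^\infty(M)$ we have $w_c(f)(u)=u_c(\iota\,\extd f)$. Since $\iota$ is injective, the projections of the $w_c$ span $TM\tens\C$ at every point of $Y$. Their real and imaginary parts, together with the generators of the $G$-action, span the required space $V_1$.
\endproof

\section{Extended phase spaces and their periods}\label{secext}

Let $S$ be a closed connected manifold and let $B$ be a ball with coordinates $b^j$. Give $M=S\times B$ the Poisson structure with leaves $(S,\omega_b)$, for a smooth family of symplectic forms, with the convention $\omega_b(X_f,X_g)=\{f,g\}$. By Reeb stability, every compact leaf without holonomy in a regular Poisson manifold has such a neighbourhood. The period map is
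\[ P:B\to H^2(S,\R),\qquad P(b)=[\omega_b].\]
In this section we decide when a finite calculus exists, with no assumption about connections.

Let $\tilde S$ be the universal cover. Define $\CN(S)\subset H^2(S,\R)$ to consist of the classes $[\nu]$ such that $\nu=\extd\kappa$ on $\tilde S$ for a 1-form $\kappa$ whose $\pi_1(S)$-translates span a finite dimensional space. This does not depend on the representative $\nu$, and it defines a linear subspace. It is zero if $\pi_1(S)$ is finite. It contains all products $[\alpha\wedge\beta]$ of classes of degree 1, as one sees by taking $\kappa=f\beta$ with $\extd f=\alpha$ on $\tilde S$.

\subsection{Representations constrain the periods}

Let $J$ be a complex representation of $T^*M$ and put $\Phi^j=D_{b^j}$. As the $b^j$ are Casimirs, (\ref{rep}) shows that the $\Phi^j$ are bundle endomorphisms commuting with every $D_f$, and in particular with each other. Define a connection $\nabla^b$ along each leaf by $\nabla^b_{X_f}=D_f$ for $f\in C^\infty(S)$. The $\Phi^j$ are parallel, and for a general function on $M$,
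\[ D_f=\nabla^b_{X_f}+\sum_j\frac{\del f}{\del b^j}\Phi^j.\]
For $f,g\in C^\infty(S)$, differentiating $\omega_b(\ ,X_f)=\extd f$ gives $\frac{\del}{\del b^j}\{f,g\}=-\frac{\del\omega_b}{\del b^j}(X_f,X_g)$. The last identity in (\ref{rep}) therefore says that $\nabla^b$ has curvature
\begin{equation}\label{curv}
R=-\sum_j\frac{\del\omega_b}{\del b^j}\,\Phi^j.
\end{equation}
We regard a joint eigenvalue $v=(v^j)$ of the $\Phi^j$ as a vector in $T_bB\tens\C$.

\begin{lemma}\label{jordan}
Fix $b\in B$.
\begin{enumerate}
\item If $v$ is a joint eigenvalue, with joint generalised eigenbundle $J_v$ over the leaf, then $\extd P_b(v)=2\pi\ii\,c_1(J_v)/\rank J_v$.
\item Let $Z^j$ be the nilpotent part of $\Phi^j$ at a point of the leaf, and let $\psi$ be a linear functional on the span of the $Z^j$. Then $\sum_j\psi(Z^j)\frac{\del P}{\del b^j}\in\CN(S)\tens\C$.
\end{enumerate}
\end{lemma}
\proof
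The subbundle $J_v$ is parallel, and (1) is the formula $c_1=[\frac{\ii}{2\pi}\tr R]$ applied to (\ref{curv}).

For (2), assume $\psi\ne0$ and put $\nu=\sum\psi(Z^j)\del\omega_b/\del b^j$. Since the $\Phi^j$ are parallel, the connection reduces to their centraliser $H$ in the general linear group of the chosen fibre. This is a linear algebraic group. The projections onto the joint generalised eigenspaces and the $Z^j$ are polynomials in the $\Phi^j$. Hence the torus $T$ of invertible operators which are scalar on each of these spaces, and the unipotent group $\exp(\ker\psi)$, are central algebraic subgroups of $H$. By Chevalley's theorem \cite[Theorem~5.6]{Bor}, there is a finite dimensional rational representation $U$ of $H$ with kernel $T\exp(\ker\psi)$.

In this representation $\Phi^j$ acts as $\psi(Z^j)Z$, where $Z$ is a nonzero nilpotent operator commuting with $H$. Replacing $U$ by $U/Z^2U$, we may assume that $Z^2=0$, and still $Z\neq0$. The associated bundle has curvature $-\nu Z$. Its subbundle associated to $ZU$ and its quotient associated to $U/ZU$ are therefore flat. In a smooth splitting, the off-diagonal part of the connection is a 1-form $K$ with values in the flat bundle with fibre ${\rm Hom}(U/ZU,ZU)$, and the covariant exterior derivative of $K$ is $-\nu Z$.

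On $\tilde S$, $K$ becomes an equivariant 1-form with values in a finite dimensional $\pi_1(S)$-module, in which $Z$ is a nonzero invariant vector. Applying a functional with value $-1$ on $Z$ gives a primitive of $\nu$ whose translates lie in the span of the components of $K$. Now take real and imaginary parts.
\endproof

\subsection{The existence criterion}

\begin{theorem}\label{per}
Let $M=S\times B$ as above and $b_0\in B$. The following are equivalent, where in each we may shrink $B$ around $b_0$.
\begin{enumerate}
\item Some star product on $M$ has a finite calculus.
\item $T^*M$ has a faithful representation.
\item There are coordinates $(\mu_1,\dots,\mu_r,\tau)$ on $B$, with $0\le r\le\dim B$, in which $P$ has the form (\ref{periods}), where the $q_i$ are integral classes and $n$ takes values in a translate of $\CN(S)$.
\item $M$ has a homogeneous lift, so that all the statements of Theorem~\ref{tri} hold.
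\end{enumerate}
If $\pi_1(S)$ is finite, these are also equivalent to the integrability of $M$, and the quantum metric can then be taken positive definite.
\end{theorem}
\proof
Theorem~\ref{obs} gives (1)$\Rightarrow$(2) and Theorem~\ref{tri} gives (4)$\Rightarrow$(1).

(2)$\Rightarrow$(3). Let $J$ be faithful, complexified if necessary, and of rank $N$. Fix a point of $S$ and view the $\Phi^j(b)$ there as smooth commuting matrices. Let $v_\alpha$ be their distinct joint eigenvalues at $b_0$. By Lemma~\ref{jordan}(1), $\extd P_{b_0}(v_\alpha)=2\pi\ii\,q_\alpha$ for rational classes $q_\alpha$. Let $W\subset H^2(S,\R)$ be their span.

For $b$ near $b_0$, each joint eigenvalue $v$ is close to one of the $v_\alpha$. The class $\extd P_b(v)$ lies in the discrete set $\frac{2\pi\ii}{N!}H^2(S,\Z)$, so after shrinking $B$ it equals $2\pi\ii\,q_\alpha$. Individual eigenvalues need not be smooth in $b$, but their average over the cluster near $v_\alpha$ is. Indeed, it is
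\[ \bar v_\alpha^j(b)=\tr(\Phi^j\Pi_\alpha)/\tr\Pi_\alpha,\]
where $\Pi_\alpha(b)$ is the Riesz projection for a fixed linear combination of the $\Phi^j$ separating the $v_\alpha$. Thus $u_\alpha={\rm Im}\,\bar v_\alpha/2\pi$ is a smooth real vector field on $B$ with
\[ \extd P(u_\alpha)=q_\alpha.\]

We claim that the image of every $\extd P_b$ lies in $W+\CN(S)$. Let $\ell$ be a real linear functional vanishing on this subspace, and write $\ell\circ\extd P_b=\sum\zeta_j\extd b^j$. The operator $\sum\zeta_j\Phi^j$ has eigenvalues $\ell(\extd P_b(v))=0$. Its nilpotent part $\sum\zeta_jZ^j$ is killed by every $\psi$, by Lemma~\ref{jordan}(2). So the operator is zero. Faithfulness gives $\ell\circ\extd P_b=0$, which proves the claim.

Choose integer multiples $u_1,\dots,u_r$ of some of the $u_\alpha$ such that the classes $q_i=\extd P(u_i)$ are integral and give a basis of $(W+\CN(S))/\CN(S)$. By the claim,
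\[ P(b)=\sum\mu_i(b)q_i+n(b),\qquad \mu(b_0)=0,\qquad n(b)\in P(b_0)+\CN(S),\]
for smooth $\mu,n$. Applying $u_i$ gives $u_i(\mu_j)=\delta_{ij}$ and $u_i(n)=0$. Hence $B'=\{\mu=0\}$ is a submanifold transverse to the $u_i$, and
\[ (\mu,\tau)\mapsto\exp(\mu_1u_1)\cdots\exp(\mu_ru_r)\tau,\qquad \tau\in B',\]
is a chart in which $n$ depends only on $\tau$.

(3)$\Rightarrow$(4). We may take $B$ to be a product in the coordinates $\mu,\tau$. Let $Q\to S$ be a principal $\R^r/\Z^r$-bundle with connection forms $\alpha_i$ whose curvatures $F_i=\extd\alpha_i$ represent the $q_i$. Choose closed forms $\nu_k$ representing a basis of $\CN(S)$, with primitives $\kappa_k$ on $\tilde S$ as in its definition. By Hodge theory on $S$,
\[ \omega_b=\omega'+\sum\mu_iF_i+\sum n_k(\tau)\nu_k+\extd_S\beta_b\]
for a fixed closed form $\omega'$, smooth functions $n_k$ and a smooth family of 1-forms $\beta_b$.

Let $\tilde Q$ be the pullback of $Q$ to $\tilde S$. Put $Y=\tilde Q\times B$ and $G=\pi_1(S)\times\R^r/\Z^r$. On each slice of $Y$ of constant $\tau$, with $\extd$ taken along the slice, consider the minimal coupling form
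\[ \varpi_\tau=\omega'+\sum n_k(\tau)\nu_k+\extd\Big(\sum\mu_i\alpha_i+\beta\Big)=\omega_b+\sum\extd\mu_i\wedge\Big(\alpha_i+\frac{\del\beta}{\del\mu_i}\Big).\]
The first expression is closed and $G$-invariant. The second is nondegenerate, and its inverse is a lift of the inverse of $\omega_b$ plus terms containing a generator of the torus action. So these forms define a Poisson structure on $Y$ with quotient $M$.

The group $G$ acts on $\C^r$ through the torus, with discrete kernel. By Lemma~\ref{finfun}, there is a finite dimensional invariant space of Hamiltonian vector fields spanning the tangent spaces to the slices. For the transverse directions we use Moser's argument. Let $\xi_j=\del/\del\tau_j+\eta_j$, where $\eta_j$ is tangent to the slices and
\[ i_{\eta_j}\varpi_\tau=-\frac{\del\beta}{\del\tau_j}-\sum_k\frac{\del n_k}{\del\tau_j}\kappa_k.\]
Then $\del\varpi_\tau/\del\tau_j+\extd\,i_{\eta_j}\varpi_\tau=0$, so $\xi_j$ is a Poisson vector field. Everything in its definition is $G$-invariant except for the $\kappa_k$, whose translates span a finite dimensional space. Hence so do the translates of the $\xi_j$, and we have a homogeneous lift. If $n$ is constant, we can use $Q$ in place of $\tilde Q$ and $G$ is compact.

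Finally, let $\pi_1(S)$ be finite, so that $\CN(S)=0$ and the last remark applies. We know that (1) implies integrability. Conversely, suppose that the groups (\ref{mono}) are uniformly discrete near $b_0$. The image $L$ of $\pi_2(S)$ has finite index in the integral lattice of $H_2(S,\R)$. Let $L_0\subset L$ consist of the $\gamma$ such that $\extd\langle P,\gamma\rangle$ vanishes at $b_0$. For generators of $L_0$ this differential is small near $b_0$, hence zero there. So $P-P(b_0)$ takes values in the rational subspace $L_0^\perp$. As $L/L_0$ embeds discretely in $T^*_{b_0}B$, the rank of $\extd P_{b_0}$ is $\rank(L/L_0)=\dim L_0^\perp$. Thus $P-P(b_0)$ is a submersion to $L_0^\perp$ near $b_0$, which gives (3).
\endproof

When there is a single central variable $t$, we also learn when $\extd t$ can play the role of the central form $\theta'$ of \cite{BegMa:qm}.

\begin{corollary}\label{time}
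Let $B\subset\R$ and suppose that $\dot P(t_0)\notin\CN(S)$. Then $[t,\extd t]\ne0$ in every finite calculus. More precisely, $D_t$ is diagonalisable and nonzero on $E$ along the leaf $t=t_0$, and each eigenvalue $v$ obeys $v\dot P(t_0)\in2\pi\ii H^2(S,\Q)$.
\end{corollary}
\proof
Apply Lemma~\ref{jordan} to the representation (\ref{Jrep}). Part (2) shows that $\Phi=D_t$ has no nilpotent part, and part (1) gives the eigenvalue condition. The nonzero vector $(\extd_0t,0)=\Phi(0,1)$ lies in the image of the diagonalisable operator $\Phi$, so it is not in its kernel.
\endproof

To leading order, then, moving $t$ past an eigenform shifts it by the real step $\Delta t=\ii\hbar v$, with $\Delta t\,\dot P\in2\pi\hbar H^2(S,\Q)$. The calculus in time is of finite difference type, with a Bohr-Sommerfeld rule for the step.

\subsection{Examples}

\begin{example} (A cubic bracket on $\R^3$.)
For $\lambda\ge0$, let
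\[ \{x_i,x_j\}=(1+\lambda|x|^2)\,\varepsilon_{ijk}x_k.\]
At $\lambda=0$ this is the angular momentum algebra, the model of \cite{Ma:spo}, and it has a homogeneous lift by Lemma~\ref{finfun}. The sphere of radius $r$ has symplectic area $4\pi r/(1+\lambda r^2)$. For $\lambda>0$ this has a strict maximum, near which the groups (\ref{mono}) are not uniformly discrete. This is the mechanism of Weinstein's nonintegrable example \cite{Wei}. By Theorem~\ref{obs}, no star product for this bracket has a finite calculus, however small $\lambda>0$ is.
\end{example}

\begin{example} (Products of surfaces.)
Let $S$ be a product of two closed surfaces with areas $t$ and $ct$, where $t>0$ is the central variable and $c>0$ is fixed.

For $S=S^2\times S^2$, which describes two spins with a fixed ratio of lengths, $\CN(S)=0$. By Theorem~\ref{per}, a finite calculus exists near a leaf if and only if $c$ is rational. For $S=T^2\times T^2$, all of $H^2(S,\R)$ lies in $\CN(S)$ and one exists for every $c$.

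For $S=S^2\times T^2$, the space $\CN(S)$ is spanned by the area class of the torus and does not contain $\dot P$. Hence a finite calculus again exists if and only if $c$ is rational. However, the groups (\ref{mono}) are now $\Z\,\extd t$, so $M$ is integrable for every $c$. The last implication in (\ref{chain}) is therefore strict.
\end{example}

\section{Concluding remarks}\label{seccon}

We have seen that the curvature of a symplectic manifold is no obstacle to an associative quantum Riemannian geometry, or to a geodesic form of quantum mechanics, once finitely many extra dimensions are allowed. On a Poisson manifold a different obstruction survives every finite enlargement. It comes from the way that symplectic areas vary between leaves, and for extended phase spaces with compact leaves it is measured exactly by (\ref{periods}).

For an arbitrary Poisson manifold, our characterisation assumes a triangular connection. We have not shown that a faithful representation of $T^*M$ always gives a finite calculus, and obstructions at higher order in $\hbar$ are possible. It would be interesting to extend Theorem~\ref{tri} to braidings with $\sigma^2\ne\id$, as occur for quantum groups. Our obstruction also relies on 1-forms commuting with functions at $\hbar=0$, so it says nothing about calculi which remain noncommutative in that limit.

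Finally, the geometries of Theorem~\ref{geo} are formal in $\hbar$ and depend on the choice of $V_1$. Their exterior algebras contain the de Rham complex in the classical limit, but they are smaller than the Grassmann algebra on all of $\Omega^1$ and need not have the cohomology of $M$. Beyond Corollary~\ref{imm}, we have not tried to minimise the number of extra dimensions.

\appendix

\section{Quantisation of Poisson vector fields}\label{appfed}

Here we prove Lemma~\ref{fed}. For vector fields on a symplectic manifold such lifts are well known, see \cite{Fed:book,Gao}. We need them also transverse to the leaves.

All forms below are along the symplectic foliation of $Y$, and $\omega$ is the leafwise symplectic form. A principal bundle has an invariant Riemannian metric. Take its leafwise Levi-Civita connection $\nabla'$ and define
\[ \omega(\nabla^Y_uv,w)=\omega(\nabla'_uv,w)+\tfrac13(\nabla'_u\omega)(v,w)+\tfrac13(\nabla'_v\omega)(u,w).\]
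This is a $G$-invariant torsion free symplectic connection along the leaves.

Consider the bundle of formal Weyl algebras of the leaves, with fibre coordinates of degree 1 and $\hbar$ of degree 2. The symbol of a section is its value at the origin of the fibres. We use the following results of Fedosov \cite{Fed,Fed:book}; see also \cite{BieBon} for the leafwise formulation.
\begin{enumerate}
\item[(a)] There is a real Weyl algebra valued 1-form $r=r_1+r_{\ge3}$, natural in $(\omega,\nabla^Y)$ and with $r_1$ depending only on $\omega$, such that $\mathsf D=\nabla^Y+[r,\ ]/\ii\hbar$ is flat, with Weyl curvature a constant multiple of $\omega$.
\item[(b)] The symbol identifies the flat sections with $C^\infty(Y)[[\hbar]]$, and their product gives a hermitian star product $\CO$.
\item[(c)] If a 1-form $\gamma$ of degree $\ge2$ obeys $\mathsf D\gamma=0$, then there is a unique section $a$ with zero symbol and $\mathsf Da=\gamma$. It has degree $\ge3$.
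\end{enumerate}
By naturality, $\CO$ is $G$-invariant.

Let $v$ be a real Poisson vector field. Its local flow $\phi_s$ preserves the foliation and $\omega$, so it acts on the Weyl bundle by algebra automorphisms. We have $\phi_s^*\mathsf D=\mathsf D+[\gamma_s,\ ]/\ii\hbar$, where $\gamma_s$ is the sum of $\phi_s^*r-r$ and the quadratic element representing $\phi_s^*\nabla^Y-\nabla^Y$. It is real, and it has degree $\ge2$ since $r_1$ is preserved. The Weyl curvature is also preserved, so $\mathsf D\gamma_s+\gamma_s\gamma_s/\ii\hbar=0$. Differentiating at $s=0$ gives a global 1-form $\gamma_v$, linear in $v$, with
\[ [L_v,\mathsf D]=\frac{1}{\ii\hbar}[\gamma_v,\ ],\qquad \mathsf D\gamma_v=0.\]
Take $a_v$ as in (c) with $\mathsf Da_v=\gamma_v$. Then
\[ \del_v=L_v+\frac1{\ii\hbar}[a_v,\ ]\]
commutes with $\mathsf D$, so it is a derivation of $\CO$. As $a_v$ has degree $\ge3$, the second term contributes $O(\hbar)$ to symbols. Uniqueness in (c) shows that $a_v$ is real and depends linearly and equivariantly on $v$. \qed

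\section{Surjectivity after inverting $\hbar$}\label{appsur}

Here we prove Corollary~\ref{sympl}(2), writing $h$ also for its classical limit. Call a finite family of real functions {\em free} if no nontrivial linear combination has constant Taylor series at any point. With $V'=0$, the classical limits of the derivations in (\ref{dformula}) are, up to sign, the Hamiltonian vector fields of the family
\[ (\lambda_I)=\big(h,\ y_a,\ \{h,y_a\},\ \{y_a,y_b\}_{a<b}\big).\]
We first perturb the embedding $y$ to make this family free.

We use the following transversality argument. Consider a family depending on $y$, and let $\lambda_c$ be its combination with coefficients $c$ in the unit sphere $\Sigma$. Suppose that for each $(x,c)\in M\times\Sigma$, the Taylor series of $\extd\lambda_c$ at $x$ either is nonzero, or has derivative in $y$ of infinite rank. Fix $m>\dim(M\times\Sigma)$. By compactness, there are a finite open cover of $M\times\Sigma$ and a small ball $\mathcal B$ in a finite dimensional space of perturbations of $y$ with the following property. Over each set of the cover, either one Taylor coefficient stays nonzero, or some $m$ coefficients define a submersion on $\mathcal B$. The points of $M\times\Sigma\times\mathcal B$ where all coefficients vanish then lie in finitely many submanifolds of codimension $m$. These project to a null set in $\mathcal B$, so almost every perturbation in $\mathcal B$ makes the family free.

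The hypothesis holds for the family $(h,y_a)$ by our assumption on $h$, so we may assume that this family is free. Now consider $(\lambda_I)$. If $c$ involves no brackets, then $\lambda_c$ has nonconstant Taylor series everywhere. Otherwise, for some $a$, the derivative of $\lambda_c$ in $y_a$ is $z\mapsto c_az+\{u,z\}$, where $u$ is a nontrivial combination of $h$ and the $y_b$. There is then a coordinate $z$ vanishing at $x$ such that $\{u,z\}$ has nonzero Taylor series. The images
\[ z^k\mapsto z^{k-1}\big(c_az+k\{u,z\}\big)\]
have nonzero Taylor series for all but at most one $k$, and their orders tend to infinity. So the derivative has infinite rank. Hence a small perturbation of $y$, still an embedding, makes $(\lambda_I)$ free.

Let $\mathcal M\subset\Omega^1$ consist of the $\xi$ with $\hbar^k\xi\in A\extd A$ for some $k$. This is a sub-bimodule which contains $\extd A$ and is closed under $\xi\mapsto[f,\xi]/\ii\hbar$. With the signs absorbed into the $\lambda_I$, its image modulo $\hbar$ is a $C^\infty(M)$-module containing all
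\[ \sum_Ie^I\,\{f_1,\{\cdots\{f_k,\{\lambda_I,f\}\}\cdots\}\}.\]
If a constant vector $c$ annihilates their values at $x$, then $\extd\lambda_c$ vanishes to infinite order there, so $c=0$. These values therefore span every fibre. By compactness, $\mathcal M$ contains an element $e^I+O(\hbar)$ for each $I$. These finitely many elements form a basis of $\Omega^1$, so $\hbar^k\Omega^1\subset A\extd A$ for some $k$. \qed

\end{document}
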